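\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nA}[1]{\|#1\|_{\A}}
\newcommand{\RE}{\textsf{RE}\xspace}
\newcommand{\RC}{\textsf{RC}\xspace}
\newcommand{\Paragraph}[1]{\paragraph{\sffamily\textbf{#1.}}}

\title{Near-Optimal Range Counting Coresets for Uncertain Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An uncertain point is a probability distribution on $\R^d$, often uniform on $k$ locations. We ask how many of the uncertain points must be kept to answer counting queries on axis-aligned rectangles with additive error $\eps$. An \RC query asks for the fraction of points that lie in a rectangle with probability at least a given threshold. For these we reduce the coreset size from $O((k^{3d+1/2}/\eps)\log^{6d-1/2}(k/\eps))$ to $O((k^d/\eps)\log^{2d}(1/\eps))$. An \RE query asks for the expected fraction of points in a rectangle. For these we obtain size $O((1/\eps)\log^d(1/\eps))$ for arbitrary distributions, with no dependence on $k$. We also prove lower bounds, which match our sharpest upper bounds to within a factor $O(\sqrt{\log(1/\eps)})$. If the coreset may carry weights, we determine the optimal size for both query types up to a constant factor, jointly in $k$ and $\eps$.
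\end{abstract}

\noindent\textbf{Keywords:} uncertain data, coresets, discrepancy, lower bounds

\section{Introduction}

An $\eps$-sample of a point set is a subset that reproduces the fraction of points in every query range up to error $\eps$. Its size is governed by combinatorial discrepancy~\cite{CM96,MatBook}. For axis-aligned rectangles in a fixed dimension $d\ge2$, this discrepancy is now known. Nikolov~\cite{Nik17} proved the upper bound $O(\log^{d-1/2}n)$. A matching lower bound was recently proved by Wei~\cite{Wei26} in the plane, and by Lei~\cite{Lei26} and Wengiel~\cite{Wen26} in higher dimensions.

\Paragraph{Uncertain points}
Abdullah, Daruki and Phillips~\cite{ADP13} extended $\eps$-samples to data in which every point has $k$ possible locations. A point must be kept or discarded together with all its locations, so one coloring has to balance many point sets at once. They gave coresets of size nearly linear in $1/\eps$ and polynomial in $k$, and asked whether the dependence on $k$ can be removed without resorting to random sampling. We know of no later improvement of their bounds. We show that the answer is yes for expectation queries and no for threshold queries, where the correct factor is $k^d$.

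\subsection{Problem Statement}

Let $P=\{p_1,\dots,p_n\}$, where $p_i$ has distribution $\mu_i$ on $\R^d$. Unless stated otherwise, $\mu_i$ is uniform on $k$ locations. A range $r$ is a closed axis-aligned rectangle, possibly unbounded. Each query defines a \emph{query vector} $a\in[0,1]^n$, and its answer is the average entry of $a$.
\begin{itemize}
\item[\RE:] The query is a range $r$, and $a(i)=\mu_i(r)$.
\item[\RC:] The query is a range $r$ and a threshold $\tau\in[0,1]$, and $a(i)=\one[\mu_i(r)\ge\tau]$.
\end{itemize}
As in~\cite{ADP13}, a nonempty $T\subset P$ is an \emph{$\eps$-coreset} if, for every query, the average of $a$ over $T$ is within $\eps$ of the answer. A \emph{weighted} $\eps$-coreset may use any probability vector on $T$ to form the average. In both cases the size is $|T|$. Lower bounds for weighted coresets therefore apply to ordinary ones. We do not consider the quantile queries of~\cite{ADP13}.

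Throughout, $d$ is fixed and $\eps$ is at most a small constant depending on $d$. The positive constants $c$, $C$, and those in asymptotic notation, depend only on $d$. We write $\lg x=\log_2(2+x)$. We allow points and locations to repeat. This does not affect the lower bounds: enlarging each of the finitely many relevant rectangles slightly leaves room to perturb all locations apart.

\Paragraph{Simple example}
Let $d=1$ and $k=2^n$, and list the subsets of $[n]$ as $S_1,\dots,S_k$. Put the $b$th location of $p_i$ at $b$ if $i\in S_b$, and at $b+\frac12$ otherwise. The \RC query $([0,b],b/k)$ then selects exactly $S_b$. Taking $S_b=T$ shows that every $\eps$-\RC coreset $T$ has size at least $(1-\eps)\log_2k$. In particular, the $k$-free random sampling bound for \RC coresets stated in~\cite[Section 4]{ADP13} needs a correction, because the VC-dimension of threshold queries grows with $k$.

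\subsection{Our Results}

The table lists orders of magnitude, with $\Lambda=\lg(1/(\eps k^d))$. The last column is the exact worst-case order for weighted coresets, and hence a lower bound for ordinary ones.

\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c|c}
 & upper bound in \cite{ADP13} & new upper bound & optimum with weights\\\hline
\RC, $k\ge2$, $\eps<k^{-d}$ & $\frac{k^{3d+1/2}}{\eps}\log^{6d-1/2}\frac k\eps$ & $\frac{k^d}{\eps}\Lambda^{2d}$ & $\frac{k^d}{\eps}\Lambda^{2d-1/2}$\\
\RC, $k\ge2$, $\eps\ge k^{-d}$ & the same & $\frac1{\eps^2}\lg(\eps k^d)$ & $\frac1{\eps^2}\lg(\eps k^d)$\\
\RE, $d\ge2$ & $\frac{\sqrt k}{\eps}\log^{(3d-1)/2}\frac k\eps$ & $\frac1\eps\log^d\frac1\eps$ & $\frac1\eps\log^{d-1/2}\frac1\eps$\\
\RE, $d=1$ & $\frac{\sqrt k}{\eps}\log\frac k\eps$ & $\frac1\eps\log\frac1\eps$ & $\frac1\eps$
\end{tabular}
\end{center}

The first two rows are our main result, Theorem~\ref{thm:RC}. For $d=1$ it also improves the special bound $O((k^2/\eps)\log^4(k/\eps))$ of~\cite{ADP13} for intervals. It extends to $k\ge3$ locations with unequal probabilities, where both exponents of $\Lambda$ rise by exactly one. The \RE upper bounds hold for arbitrary distributions (Theorem~\ref{thm:REup}). In the last row the unweighted bound is optimal for every $k\ge3$ (Theorem~\ref{thm:RE1}). Thus the unweighted problem is settled in the second row, and for $k\ge3$ in the fourth. In the first and third rows we fall short: without weights, a gap of the square root of a logarithm remains.

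Several ingredients come from earlier work. The lifting of rectangles to orthants and the use of disjoint boxes appear in~\cite{ADP13}, following Kaplan et al.~\cite{KRSV07}. Approximation by canonical boxes goes back to Beck~\cite{Beck81} and Matou\v{s}ek~\cite{Mat99}, and chaining is standard in the partial coloring method~\cite{MatBook}. Our passage from partial to full colorings is in the spirit of Bansal and Garg~\cite{BG17}, who obtained discrepancy $O(\log^dn)$ for certain points, and of Jiang and Reis~\cite{JR22}. The factorization norm method~\cite{MNT20} would also give a $k$-free \RE bound, but with exponent $d+\frac12$.

The logarithmic factors in our weighted lower bounds rest on a Gaussian small-ball estimate of Lei~\cite{Lei26}. We use it in a covering argument, in the tradition of~\cite{LSV86,Lei26,Wen26}. Ullrich~\cite{Ull26} proves lower bounds with exponent $d-1-o(1)$ for a related problem, in which the weighted points need not belong to the input.

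\section{Discrepancy and Widths}

Let $\A\subset[0,1]^n$ be a set of query vectors containing the all-ones vector, and put $\nA y=\sup_{a\in\A}|\ip ay|$. For a coloring $\chi$, the number $\nA\chi$ is its discrepancy. For $S\subset[n]$ we view $\R^S$ as a coordinate subspace and write $\A_S$ for the restrictions of the query vectors to $S$. The orthogonal projection onto a subspace $H$ is $\Pi_H$. We will use just two properties of $\A$.

\begin{definition}
Let $K\ge1$ and $\omega\ge0$. The set $\A$ is \emph{$(K,\omega)$-tame} if the following hold for every $S\subset[n]$ of size $s\ge1$.
\begin{itemize}
\item[(N)] For each $\delta\in(0,1]$, the set $\A_S$ splits into at most $K(2/\delta)^{C_0}$ classes of Euclidean diameter at most $\delta\sqrt s$.
\item[(W)] If $s>K$, there is a subspace $H\subset\R^S$ of codimension at most $s/4$ such that $\|\Pi_Ha\|_2\le C_0\sqrt K\lg^\omega(s/K)$ for all $a\in\A_S$.
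\end{itemize}
Here $C_0$ and $\omega$ depend only on $d$, while $K$ may be large.
\end{definition}

For $\theta\ge1/2$ define
\[
\Delta_\theta(s)=\begin{cases}\sqrt{s\lg(K/s)}&s\le K,\\ \sqrt K\lg^\theta(s/K)&s>K,\end{cases}
\qquad
M_\theta(\eps)=\begin{cases}\eps^{-2}\lg(K\eps^2)&\eps\ge K^{-1/2},\\ \frac{\sqrt K}{\eps}\lg^\theta\frac1{\eps\sqrt K}&\eps<K^{-1/2}.\end{cases}
\]
A direct calculation shows that $\Delta_\theta$ is nondecreasing and that
\begin{equation}\label{eq:growth}
\Delta_\theta(s')\le C\sqrt{s'/s}\,\Delta_\theta(s)\quad(s\le s'),
\qquad
\frac{\Delta_\theta(M_\theta(\eps))}{M_\theta(\eps)}=\Theta(\eps).
\end{equation}

We need three facts about the standard Gaussian measure $\gamma$. A \emph{slab} is a set $\{y:|\ip vy|\le t\}$, and its \emph{cost} is minus the natural logarithm of its measure. The cost does not increase when the coordinates of $v$ are multiplied by numbers in $[0,1]$.
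\begin{itemize}
\item[(G1)] Intersecting a symmetric convex set with slabs of total cost $u$ multiplies its measure by at least $e^{-u}$ (\v{S}id\'ak~\cite{Sid67}, Khatri~\cite{Kha67}). By the Gaussian tail bound, for $N$ vectors $v$ of norm at most $\sigma$ and any $u>0$, the slabs $|\ip vy|\le2\sigma\sqrt{\lg(N/u)}$ have total cost at most $u$. We call these the slabs \emph{with budget $u$}.
\item[(G2)] No translate of a symmetric convex set has larger measure than the set itself (Anderson~\cite{And55}).
\item[(G3)] There is an absolute constant $C_1$ with the following property (Reis and Rothvoss~\cite[Theorem 6]{RR23}). Let $Z\subset\R^s$ be symmetric and convex with $\gamma(Z)\ge e^{-3s}$, let $H$ be a subspace of dimension at least $s/2$, and let $x\in[-1,1]^s$. Then there is $y\in C_1Z\cap H$ such that $x+y$ lies in $[-1,1]^s$ and has at least $s/4$ coordinates in $\{-1,1\}$.
\end{itemize}

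In the next three lemmas $\A$ is $(K,\omega)$-tame. The first assumes that $\A$ is finite. In the other two we may assume this, by passing to a finite subset that is within $\ell_1$-distance $1$ of every query vector.

\begin{lemma}\label{lem:chain}
Let $\A$ be finite, $|S|=s$, $0<\delta\le1$ and $0<u\le K$. There are a set $\N\subset\A_S$ of size at most $K(2/\delta)^{C_0}$, a map $a\mapsto\bar a$ from $\A_S$ to $\N$, and slabs in $\R^S$ of total cost at most $u$, such that every $y$ in all these slabs satisfies
\[
|\ip{a-\bar a}y|\le C\delta\sqrt{s\lg(K/(u\delta))}\qquad\text{for all }a\in\A_S.
\]
\end{lemma}
\begin{proof}
Apply (N) at scale $2^{-l}\delta$, and let $\N_l$ contain one representative of each class. For large $l$ we have $\N_l=\A_S$. Link each $b\in\N_l$, $l\ge1$, to the representative $b'\in\N_{l-1}$ of its class at the previous scale. There are at most $K(2^{l+1}/\delta)^{C_0}$ differences $b-b'$ at level $l$, each of norm at most $2^{1-l}\delta\sqrt s$. Take their slabs with budget $2^{-l}u$. In these slabs,
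\[
|\ip{b-b'}y|\le C2^{-l}\delta\sqrt{s\,\bigl(l+\lg(K/(u\delta))\bigr)}.
\]
Following the links from $a$ leads to some $\bar a\in\N:=\N_0$. Sum over $l$.
\end{proof}

For $s>K$, the choice $\delta=K/s$ and $u=K$ gives
\begin{equation}\label{eq:net}
|\N|\le K(2s/K)^{C_0},\qquad|\ip{a-\bar a}y|\le C\sqrt K .
\end{equation}

\begin{lemma}\label{lem:partial}
Let $|S|=s$, $\lambda\in[0,1]^S$ and $x\in[-1,1]^S$. There is $y\in\R^S$ such that $x+y$ lies in $[-1,1]^S$ and has at least $s/4$ coordinates in $\{-1,1\}$, and the coordinatewise product $\lambda y$ satisfies $\nA{\lambda y}\le C\Delta_{\omega+1/2}(s)$.
\end{lemma}
\begin{proof}
If $s\le K$, use Lemma~\ref{lem:chain} with $\delta=1$ and $u=s$. Add the slabs of the vectors $b\in\N$ with budget $s$, noting that $\|b\|_2\le\sqrt s$, and let $H=\R^S$. If $s>K$, use the slabs giving \eqref{eq:net}. Take $H$ from (W), and add the slabs of the vectors $\Pi_Hb$, $b\in\N$, with budget $K$.

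In both cases the total cost is at most $2s$, and every $y'\in H$ in all the slabs has $\nA{y'}\le C\Delta_{\omega+1/2}(s)$. Imposing these conditions on $y'=\lambda y$ confines $y$ to slabs of no greater cost and to a subspace of codimension at most $s/4$. Apply (G1) and (G3).
\end{proof}

Iterating this lemma would lose a logarithm. An exponential potential loses only its square root.

\begin{lemma}\label{lem:full}
Every $S$ of size $m$ has a coloring $\chi\in\{-1,1\}^S$ with $\nA\chi\le C\Delta_{\omega+1}(m)$.
\end{lemma}
\begin{proof}
Start from $x=0$. Let $V=\{i\in S:|x_i|<1\}$ and $s=|V|$. Each round changes $x$ only on $V$ and reduces $s$ by at least a quarter. Once $s\le K$ we finish by repeating Lemma~\ref{lem:partial}. This adds at most $C\sum_{j\ge0}\Delta_{\omega+1/2}((3/4)^js)\le C\sqrt{s\lg(K/s)}$ to $\nA x$. That proves the case $m\le K$, and costs $O(\sqrt K)$ otherwise.

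Now let $m>K$, $L=\lg(m/K)$ and $\sigma=C_0\sqrt KL^\omega$. Fix $\N$ and the slabs giving \eqref{eq:net} for the whole set $S$. Put
\[
\phi_b(x)=\exp\Bigl(\frac{|\ip bx|}{C_1\sigma}\Bigr),\qquad\Phi(x)=\sum_{b\in\N}\phi_b(x).
\]
Consider a round with $s>K$, and take $H\subset\R^V$ from (W). Call $b$ \emph{heavy} if $\phi_b(x)>4\Phi(x)/K$. Fewer than $K/4$ vectors are heavy, so the subspace $H'$ of $H$ orthogonal to all of them has dimension at least $s/2$.

Since $\|\Pi_Hb\|_2\le\sigma$, a standard Gaussian $y\in\R^V$ has $\mathbb E\exp(|\ip{\Pi_Hb}y|/\sigma)\le2\sqrt e<4$. By Markov's inequality, the symmetric convex set
\[
\Bigl\{y\in\R^V:\sum_{b\in\N}\phi_b(x)\exp\bigl(|\ip{\Pi_Hb}y|/\sigma\bigr)\le8\Phi(x)\Bigr\}
\]
has measure at least $1/2$. Intersect it with the fixed slabs, restricted to $\R^V$, and with the slabs of the vectors $\Pi_Hb$ with budget $K$. The resulting set $Z$ has measure at least $\frac12e^{-2K}\ge e^{-3s}$. Apply (G3) to $Z$ and $H'$, and replace $x$ by $x+y$. Then:
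\begin{itemize}
\item $\Phi$ grows by a factor of at most $8$;
\item $\ip bx$ is unchanged for heavy $b$, and changes by $O(\sigma\sqrt L)$ for the other $b\in\N$;
\item each $\ip{a-\bar a}x$ changes by $O(\sqrt K)$.
\end{itemize}

There are $O(L)$ such rounds and $\Phi(0)=|\N|$, so $\Phi\le K2^{O(L)}$ throughout. The value $\ip bx$ moves only when $b$ is not heavy, and at that moment $|\ip bx|\le C_1\sigma\ln(4\Phi/K)=O(\sigma L)$. Hence $|\ip bx|=O(\sigma L)$ at all times. The terms $\ip{a-\bar a}x$ accumulate to $O(\sqrt KL)$. The total is $O(\sqrt KL^{\omega+1})$.
\end{proof}

\Paragraph{Grids and boxes}
To verify tameness we first round the queries. For $z\in(\R\cup\{+\infty\})^D$, the \emph{orthant} of $z$ is $\{x:x\le z\}$. Let $\nu$ be a finite measure on $\R^D$ and let $t>0$. On each axis $j$, group the values $z_j$ by $\lfloor\nu(x_j\le z_j)/t\rfloor$, and choose one value from each group. The product of the chosen values is the \emph{$t$-grid} of $\nu$. It has at most $\nu(\R^D)/t+1$ values per axis. Rounding $z$ to the grid changes its orthant by a set of $\nu$-measure less than $Dt$.

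The next lemma supplies (W). Its proof approximates the uncertain points, viewed as functions of the query, and then uses duality to control every query vector. A \emph{box} in a grid is a product of intervals.

\begin{lemma}\label{lem:box}
Let $X$ be a finite disjoint union of grids $I_1\times\dots\times I_E$, whose sides are finite ordered sets with $|I_j|\le q$ for $j<E$. Suppose each of $f_1,\dots,f_s:X\to[0,1]$ is a convex combination of indicators of unions of at most $J$ disjoint boxes. Then there is a subspace $H\subset\R^s$ of codimension at most $s/8$ such that every vector $a_x=(f_i(x))_{i\le s}$ satisfies
\[
\|\Pi_Ha_x\|_2\le C_E\sqrt J\lg^{E-1}q .
\]
\end{lemma}
\begin{proof}
Let $h=\lceil\log_2q\rceil+1$. A \emph{tube} is a product of dyadic intervals of $I_1,\dots,I_{E-1}$ with all of $I_E$. Its \emph{slices} are obtained by fixing the last coordinate, and a \emph{segment} is a union of consecutive slices. Each point of $X$ lies in at most $h^{E-1}$ tubes. Each box is a disjoint union of at most $(2h)^{E-1}$ segments.

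Fix a probability measure $\pi$ on $X$ and put $\rho=32h^{E-1}/s$. Scan the slices of a tube $U$ in order, and mark a slice if the integer part of (cumulative mass)$/\rho$ increases there. At most $\pi(U)/\rho$ slices are marked, and each run of unmarked slices has mass less than $\rho$. Let $W$ be the span, over all tubes, of the indicators of marked slices and of runs between consecutive marked slices. Then
\[
\dim W\le\sum_U2\pi(U)/\rho\le s/16.
\]
After removing a set of mass less than $2\rho$ from a segment, its indicator lies in $W$. So the indicator of a union of $J$ disjoint boxes has squared $L_2(\pi)$-distance at most $2\rho J(2h)^{E-1}$ from $W$. By convexity, each $f_i$ is this close to some $f_i'\in W$.

The vectors $(f_i'(x))_{i\le s}$, $x\in X$, span a space of dimension at most $s/16$. If $Y$ is the projection onto its orthogonal complement, then
\[
\sum_x\pi(x)\,a_x^{\top}Ya_x\le\sum_i\|f_i-f_i'\|_{L_2(\pi)}^2\le2^{E+5}Jh^{2E-2}.
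\]
The matrices with $0\preceq Y\preceq I$ and $\operatorname{tr}(I-Y)\le s/16$ form a compact convex set. By the minimax theorem, one of them satisfies $a_x^\top Ya_x\le2^{E+5}Jh^{2E-2}$ for all $x$. At most $s/8$ of its eigenvalues are below $1/2$. Let $H$ be spanned by the remaining eigenvectors, so that $\Pi_H\preceq2Y$.
\end{proof}

\Paragraph{From discrepancy to coresets, and back}
The following two theorems are proved in Appendix~\ref{app}. Here and below, $g$ is a standard Gaussian vector.

\begin{theorem}\label{thm:up}
If $\A$ is $(K,\omega)$-tame, then there are an $\eps$-coreset of size $O(M_{\omega+1}(\eps))$ and a weighted $\eps$-coreset of size $O(M_{\omega+1/2}(\eps))$.
\end{theorem}

\begin{theorem}\label{thm:low}
Let $\A\subset[0,1]^n$ be $(K,\omega)$-tame, and suppose that
\begin{equation}\label{eq:small}
\Pr\bigl[\nA g\le c_0\Delta_{\omega+1/2}(n)\bigr]\le e^{-n}.
\end{equation}
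There is $c_1>0$, depending only on $c_0$ and $d$, with the following property. If $n\le c_1M_{\omega+1/2}(\eps)$, then some multiset formed from the $n$ points has no weighted $\eps$-coreset of size at most $c_1n$.
\end{theorem}

\section{\RE Coresets}

By inclusion and exclusion, the query vector of a rectangle is a signed sum of at most $2^d$ limits of the orthant vectors $a_z(i)=\mu_i(x\le z)$. It therefore suffices to handle orthants with error $\eps/2^d$.

\begin{lemma}\label{lem:REtame}
For arbitrary distributions $\mu_i$, the orthant vectors are $(1,d-1)$-tame.
\end{lemma}
\begin{proof}
Fix $S$ of size $s$ and an integer $q\ge1$. Round $z$ to the point $\bar z$ of the $(s/q)$-grid of $\sum_{i\in S}\mu_i$. This grid has at most $q+1$ values per axis. On $S$ we have $\|a_z-a_{\bar z}\|_2^2\le\|a_z-a_{\bar z}\|_1\le ds/q$. Taking $q=\lceil4d/\delta^2\rceil$ proves (N).

For (W) take $q=s$, so that rounding costs at most $\sqrt d$. On the grid, the function $z\mapsto\mu_i(x\le z)$ is an average of indicators of boxes $\{z:z\ge x\}$. Apply Lemma~\ref{lem:box} with $E=d$ and $J=1$.
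\end{proof}

Theorem~\ref{thm:up} now removes the dependence on $k$.

\begin{theorem}\label{thm:REup}
Every set of uncertain points in $\R^d$, with arbitrary distributions, has an $\eps$-\RE coreset of size $O((1/\eps)\log^d(1/\eps))$ and a weighted one of size $O((1/\eps)\log^{d-1/2}(1/\eps))$.
\end{theorem}

\subsection{$\eps$-\RE Coresets in $\R^1$}

On the line, weighted coresets have worst-case size $\Theta(1/\eps)$. For the upper bound, group the endpoints $z$ by $\lfloor\bar\mu(x\le z)/\eps\rfloor$, where $\bar\mu$ is the average of the $\mu_i$. By Carath\'eodory's theorem, $O(1/\eps)$ weighted points reproduce the limiting answers at both ends of every group. By monotonicity they have error at most $\eps$ on every half-line. For the lower bound, take $\lfloor1/(2\eps)\rfloor$ distinct certain points, none of which can be omitted.

Without weights the logarithm is necessary. This parallels the three-permutation lower bound of Newman, Neiman and Nikolov~\cite{NNN12}. The proof uses the known device of following signs down a tree of Haar functions; see~\cite{LN23}.

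\begin{theorem}\label{thm:RE1}
For $d=1$ and every $k\ge3$, the worst-case size of an $\eps$-\RE coreset is $\Theta((1/\eps)\log(1/\eps))$.
\end{theorem}
\begin{proof}
Only the lower bound remains. Let $n=4^J$ with $J$ large. For each $j\in[J]$ and each dyadic interval $I=[\alpha,\beta)\subset[0,1)$ of length greater than $2^{-j}$, take $4^{J-j}$ points of \emph{type} $(j,I)$. Such a point has $\lfloor k/3\rfloor\ge k/5$ locations at each of
\[
6j+\alpha,\qquad6j+2+\tfrac{\alpha+\beta}2,\qquad6j+4+\beta .
\]
This uses fewer than $n$ points. Put all other locations, and all remaining points, at $-1$.

Let $T$ be an $\eps$-coreset of size $m$. We may assume $m\le n/2$. Choose $j\in[J]$ with $1/8<m4^{-j}\le1/2$. Let $e_I$ be the fraction of $T$ of type $(j,I)$, minus $4^{-j}$. By integrality, $|e_I|\ge1/(8m)$. The function
\[
h_I(x)=\one[\alpha\le x]-2\cdot\one[\tfrac{\alpha+\beta}2\le x]+\one[\beta\le x]
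\]
is $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Descend from $[0,1)$, always entering the half on which $e_Ih_I>0$. This finds $x$ with $\sum_Ie_Ih_I(x)\ge j/(8m)$.

Multiplied by $\lfloor k/3\rfloor/k$, this sum is the combination with coefficients $1,-2,1$ of the errors on the ranges $[6j+2u,6j+2u+x]$, $u=0,1,2$. Thus $4\eps\ge j/(40m)$. Since $j\ge\frac12\log_2(2m)$, the claim follows.
\end{proof}

\subsection{$\eps$-\RE Coresets for Rectangles in $\R^d$}

We use the following case of Lei's estimate.

\begin{theorem}[{Lei~\cite[Proposition 2.1]{Lei26}}]\label{thm:lei}
For each $E\ge2$ there is $c_E>0$ such that, for every $N\ge1$, some points $y_1,\dots,y_N\in(0,1)^E$ satisfy
\[
\Pr\Bigl[\sup_{z\in[0,1]^E}\Bigl|\sum_{j:\,y_j\le z}g_j\Bigr|\le c_E\lg^{E-1/2}N\Bigr]\le e^{-N}.
\]
\end{theorem}

Lei proves this for large $N$ and uniformly random points. For bounded $N$, take distinct points on the diagonal and decrease $c_E$; the supremum is then at least $\frac12\max_j|g_j|$.

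For $E=d$, regard each $y_j$ as an uncertain point whose $k$ locations coincide. Theorem~\ref{thm:lei} is then \eqref{eq:small} with $K=1$ and $\omega=d-1$. Theorem~\ref{thm:low} with $n=\lfloor c_1M_{d-1/2}(\eps)\rfloor$ matches the weighted bound of Theorem~\ref{thm:REup}.

\begin{theorem}\label{thm:REd}
For $d\ge2$ and every $k\ge1$, the worst-case size of a weighted $\eps$-\RE coreset is $\Theta((1/\eps)\log^{d-1/2}(1/\eps))$.
\end{theorem}

\section{\RC Coresets}

Put $D=2d$ and $K=k^D$. We treat two models together. In the \emph{uniform} model, $k\ge2$, the locations are equally likely, and we set $E=D$. In the \emph{general} model, $k\ge3$, the $k$ locations have arbitrary probabilities, and we set $E=D+1$.

\subsection{\RC Coresets for Rectangles in $\R^d$}

The map $x\mapsto(x,-x)$ turns rectangles in $\R^d$ into orthants in $\R^D$. In this subsection we work in $\R^D$ and write $a_{z,\tau}(i)=\one[\mu_i(x\le z)\ge\tau]$. The key point is that $O(K)$ disjoint boxes describe an uncertain point for all thresholds together, and that these boxes can be confined to grids of side about $s/K$.

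\begin{lemma}\label{lem:RCtame}
In both models, the \RC query vectors are $(K,E-1)$-tame.
\end{lemma}
\begin{proof}
Fix $S$ of size $s$ and an integer $q\ge1$. Take the $(s/q)$-grid of the counting measure on the $ks$ locations of $S$. It has at most $kq+1$ values per axis. Rounding $z$ to this grid changes fewer than $Ds/q$ entries of $a_{z,\tau}$.

For a fixed grid point $z$, the vectors $a_{z,\tau}$ are indicators of nested sets. Group them by $\lfloor q\|a_{z,\tau}\|_1/s\rfloor$. This splits $\A_S$ into at most $(kq+1)^D(q+1)\le K(q+1)^{D+1}$ classes of diameter $O(\sqrt{s/q})$. Taking $q=\lceil C/\delta^2\rceil$ proves (N).

For (W) take $q=\lceil s/K\rceil$. Rounding moves a query vector by at most $\sqrt{DK}$, so we need only consider grid points $z$. Cut each axis of the grid into at most $k+1$ \emph{runs} of at most $q$ consecutive values. A \emph{cell} is a product of runs. For a given $i$, cut the runs further at the coordinates of the $k$ locations of $p_i$. This leaves at most $2k+1$ \emph{pieces} per axis, and $\mu_i(x\le z)$ is constant on each product of pieces.

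\emph{General model.} A finite set $\Theta$ of thresholds yields all the query vectors. Let $X$ be the disjoint union of the grids $Q\times\Theta$ over the cells $Q$. The set $\{(z,\tau):a_{z,\tau}(i)=1\}$ is a union of at most $(2k+1)^D$ disjoint boxes, one for each product of pieces. Lemma~\ref{lem:box} in dimension $D+1$ gives (W).

\emph{Uniform model.} Let $n_i(z)$ count the locations of $p_i$ in the orthant of $z$, and let $t=\lceil k\tau\rceil$. If $z$ lies in the cell $Q$ with lowest corner $z^Q$, then
\begin{equation}\label{eq:split}
a_{z,\tau}(i)=\one[t\le n_i(z^Q)]+\one[n_i(z^Q)<t\le n_i(z)].
\end{equation}
The first term is a function on a disjoint union of one-dimensional grids $\{0,\dots,k\}$, one for each cell. It is the indicator of one interval in each of them. Lemma~\ref{lem:box} bounds its projection by $O(\sqrt K)$.

View the second term as a function on the disjoint union of copies of $Q$, one for each pair $(Q,t)$. Let $z^{(j)}$ agree with $z$ in the first $j$ coordinates and with $z^Q$ in the others. The support of the second term is the disjoint union over $j\in[D]$ of the sets
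\[
B_j=\{(z,t):n_i(z^{(j-1)})<t\le n_i(z^{(j)})\}.
\]
Fix a piece on each axis before $j$ and a run on each remaining axis. On their product, $n_i(z^{(j-1)})$ is a constant $v$, while $n_i(z^{(j)})$ is a nondecreasing function of $z_j$ alone. It is at most $v+b$, where $b$ counts the locations of $p_i$ whose $j$th coordinate lies between the ends of the run on axis $j$. So this part of $B_j$ consists of at most $b$ boxes, at most one for each $t\in(v,v+b]$.

The numbers $b$ sum to at most $k$ over the runs on axis $j$. Hence $B_j$ is a union of at most $(2k+1)^{j-1}k(k+1)^{D-j}=O(K)$ disjoint boxes. Lemma~\ref{lem:box} in dimension $D$ bounds the projection of the second term by $O(\sqrt K\lg^{D-1}q)$. The intersection of the two subspaces has codimension at most $s/4$, and \eqref{eq:split} gives (W).
\end{proof}

\subsection{Lower Bounds}

A threshold lets one query test a separate condition on each of the $D$ sides of a rectangle. Each side can choose among about $k$ conditions, and this is the source of the factor $\sqrt K=k^d$.

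\begin{lemma}\label{lem:gadget}
Let $y_i\in(0,1)^E$ and $\xi_{i,j,u}\in\{-1,1\}$ be given for $i\in[n]$, $j\in[D]$ and $u\in[U]$. Assume either that $2DU<k$, or that $U=1$ and all signs are $+1$. Then there are $n$ uncertain points in $\R^d$ such that, for all $z\in[0,1]^E$ and $u_1,\dots,u_D\in[U]$, the vector
\[
i\longmapsto\one[y_i\le z]\prod_{j=1}^D\xi_{i,j,u_j}
\]
is a signed sum of at most $2^D$ \RC query vectors.
\end{lemma}
\begin{proof}
Start with the uniform model and $2DU<k$. Let $e_1,\dots,e_D$ be the coordinate unit vectors of $\R^d$ and their negatives. For given $i$ and $j$, call the index $2u$ \emph{active} if $\xi_{i,j,u}=1$, and the index $2u-1$ active if $\xi_{i,j,u}=-1$. For each $b\in[2U]$, give $p_i$ the location $(b+y_{i,j}/2)e_j$ if $b$ is active, and $(b+3/4)e_j$ otherwise. Put the remaining locations far away.

For $b_1,\dots,b_D\in[2U]$, consider the bounding rectangle of the points $(b_j+z_j/2)e_j$. On half-axis $j$ it contains the first $b_j-1$ locations of $p_i$. It contains the next one exactly when $b_j$ is active and $y_{i,j}\le z_j$, and it contains no later one. With $t=\sum_jb_j$, the threshold $t/k$ therefore gives the query vector
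\[
i\longmapsto\prod_{j=1}^D\one[b_j\text{ is active for }(i,j)]\cdot\one[y_{i,j}\le z_j].
\]
Now substitute $\xi_{i,j,u}=\one[2u\text{ active}]-\one[2u-1\text{ active}]$ and expand the product.

If $U=1$ and all signs are $+1$, use the two locations $(y_{i,1},\dots,y_{i,d})$ and $-(y_{i,d+1},\dots,y_{i,D})$, and put the others far away. Query $\prod_{j\le d}[-z_{d+j},z_j]$ with threshold $t/k$, where $t=2$.

In the general model, both constructions have a far location. Move probability $(1-y_{i,E})/k$ from it to the innermost location on half-axis $1$, or to the first of the two locations. Use the threshold $(t+1-z_E)/k$. It is reached exactly when all $t$ candidate locations are inside the rectangle and $y_{i,E}\le z_E$.
\end{proof}

\begin{lemma}\label{lem:hard}
For every real $m\ge1$ with $m\ge\lg(K/m)$, there is a set of $n\in[m/2^D,m]$ uncertain points whose \RC query vectors satisfy \eqref{eq:small} with $\omega=E-1$ and with $c_0$ depending only on $d$.
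\end{lemma}
\begin{proof}
We will choose an integer $N$ and a power of two $\kappa$. The $n=N\kappa^D$ points are indexed by pairs $(l,v)\in[N]\times[\kappa]^D$. Let $B$ be the Sylvester--Hadamard matrix of order $\kappa$. By orthogonality, the variables
\[
g'_{l,u}=\kappa^{-D/2}\sum_{v\in[\kappa]^D}g_{l,v}\prod_{j=1}^DB_{u_j,v_j},\qquad l\in[N],\ u\in[\kappa]^D,
\]
are independent standard Gaussians.

\emph{Case 1: $m\ge K/(4D)^{2D}$.} Take $\kappa$ maximal subject to $\kappa\le\max(1,k/(4D))$ and $\kappa^D\le m$. Then $cK\le\kappa^D\le K$. Let $N=\lfloor m/\kappa^D\rfloor$, and take $y_1,\dots,y_N$ from Theorem~\ref{thm:lei}. Apply Lemma~\ref{lem:gadget} with $U=\kappa$, giving the point $(l,v)$ the vector $y_l$ and the signs $\xi_{(l,v),j,u}=B_{u,v_j}$. Then
\[
2^D\nA g\ge\kappa^{D/2}\max_{u\in[\kappa]^D}\ \sup_z\Bigl|\sum_{l:\,y_l\le z}g'_{l,u}\Bigr|.
\]
The $\kappa^D$ suprema are independent. Hence $\nA g\le2^{-D}c_E\kappa^{D/2}\lg^{E-1/2}N$ has probability at most $e^{-N\kappa^D}=e^{-n}$. As $N\ge n/K$, this radius is $\Omega(\Delta_{E-1/2}(n))$.

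\emph{Case 2: $m<K/(4D)^{2D}$.} Let $N=\lfloor\frac1{2D}\log_2(K/m)\rfloor$, so that $1\le N\le m$. Take $\kappa$ maximal subject to $N\kappa^D\le m$. Then
\[
U:=\kappa2^N\le m^{1/D}(K/m)^{1/(2D)}=k\,(m/K)^{1/(2D)}<k/(4D).
\]
Identify $[U]$ with the pairs $(u,\zeta)\in[\kappa]\times\{-1,1\}^N$. In Lemma~\ref{lem:gadget}, give the point $(l,v)$ the signs $\zeta_lB_{u,v_1}$ for $j=1$ and $B_{u,v_j}$ for $j>1$. Choose the $y_i$ arbitrarily and put $z=(1,\dots,1)$. Maximizing over $\zeta$ gives
\[
2^D\nA g\ge\kappa^{D/2}\max_{u\in[\kappa]^D}\sum_{l=1}^N|g'_{l,u}|.
\]
By the formula for the volume of an $\ell_1$-ball, each sum is at most $N/10$ with probability at most $(2\pi)^{-N/2}(N/5)^N/N!\le e^{-N}$. So $\nA g\le2^{-D}\kappa^{D/2}N/10$ has probability at most $e^{-n}$. Finally, $\kappa^{D/2}N=\sqrt{nN}=\Omega(\sqrt{n\lg(K/n)})$.
\end{proof}

We can now prove the main theorem. Recall that $E=2d$ in the uniform model and $E=2d+1$ in the general model.

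\begin{theorem}\label{thm:RC}
Consider uncertain points in $\R^d$ with $k$ locations each, in either model, and let $\Lambda=\lg(1/(\eps k^d))$.
\begin{itemize}
\item[(a)] If $\eps<k^{-d}$, every input has an $\eps$-\RC coreset of size $O((k^d/\eps)\Lambda^E)$. The worst-case size of a weighted $\eps$-\RC coreset is $\Theta((k^d/\eps)\Lambda^{E-1/2})$.
\item[(b)] If $\eps\ge k^{-d}$, the worst-case size of an $\eps$-\RC coreset is $\Theta(\eps^{-2}\lg(\eps k^d))$, with or without weights.
\end{itemize}
\end{theorem}
\begin{proof}
The upper bounds follow from Lemma~\ref{lem:RCtame} and Theorem~\ref{thm:up}, since $\sqrt K=k^d$.

For the lower bounds, take $c_1$ from Theorem~\ref{thm:low} for the constant $c_0$ of Lemma~\ref{lem:hard}, and let $m=c_1M_{E-1/2}(\eps)$. In case (a), $m\ge c_1/\eps$ and $\lg(K/m)=O(1)$. In case (b), $m=c_1\eps^{-2}\lg(K\eps^2)$ and $\lg(K/m)=O(\lg(K\eps^2))$. So for $\eps$ below a constant, Lemma~\ref{lem:hard} applies to $m$. Theorem~\ref{thm:low} then gives an input all of whose weighted $\eps$-coresets have size $\Omega(m)$.
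\end{proof}

\section{Conclusion and Open Questions}

Locational uncertainty has very different effects on the two query types. For expectations, the number of locations plays no role in the bound. For thresholds it costs a factor $k^d$, until the size reaches order $\eps^{-2}\lg(\eps k^d)$, and already two locations replace the dimension $d$ by $2d$ in the exponent of the logarithm.

The main open question is the factor $\sqrt{\log}$ that remains for unweighted coresets in Theorems~\ref{thm:REup} and~\ref{thm:RC}(a). For certain points in dimension $d\ge2$, Nikolov's bound shows that weights do not help. His argument relies on a single sorted order of the points, which uncertain points lack. Theorem~\ref{thm:RE1} shows that on the line, weights do help. We have also studied size only, and it would be useful to attain these bounds in near-linear time.

\appendix
\section{Between Discrepancy and $\eps$-Coresets}\label{app}

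The upper bounds use the usual halving scheme~\cite{CM96,MatBook} and its weighted form, as in~\cite{RR20}. We first record a consequence of Lemma~\ref{lem:partial}. Given $w\in[0,1]^S$, apply the lemma with $\lambda=w$ and $x=0$. After replacing $y$ by $-y$ if necessary, at least $|S|/8$ coordinates of $y$ equal $-1$. So $w'=w+wy$ satisfies
\begin{equation}\label{eq:sparsify}
w'\in[0,2]^S,\qquad|\operatorname{supp}w'|\le\tfrac78|S|,\qquad\nA{w'-w}\le C\Delta_{\omega+1/2}(|S|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $\theta=\omega+1$ in the unweighted case and $\theta=\omega+1/2$ in the weighted case. We shrink the current set until its size $s$ is at most $C_2M_\theta(\eps)$, for a large constant $C_2$. Each step will multiply $s$ by at most $15/16$ and add error $O(\Delta_\theta(s)/s)$. By \eqref{eq:growth} this error is $O(\eps\sqrt{M_\theta(\eps)/s})$. The errors thus sum to $O(\eps/\sqrt{C_2})$, which is at most $\eps/2$ for large $C_2$.

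Without weights, color the current set $S$ by Lemma~\ref{lem:full}. We may assume $t=\sum_i\chi_i\ge0$, and we keep the points colored $+1$. Since the all-ones vector is in $\A$, we have $t\le\nA\chi\le s/2$, so at most $3s/4$ points remain. If $a$ has average $\alpha\in[0,1]$ on $S$, its average changes by $(\ip a\chi-t\alpha)/(s+t)$. This is at most $2\nA\chi/s$ in absolute value.

With weights, start from the uniform probability vector. The total weight stays within $\eps/2$ of $1$, again because the all-ones vector is in $\A$. So the $\lceil s/2\rceil$ lightest points each have weight at most $4/s$. Apply \eqref{eq:sparsify} to these weights scaled by $s/4$. This removes at least $s/16$ points and adds error $O(\Delta_\theta(s)/s)$. Normalizing the final weights adds error at most $\eps/2$.
\end{proof}

For the lower bound we show that sparse weight vectors have small covering numbers, so they cannot approximate all inputs. Write $\Delta=\Delta_{\omega+1/2}(n)$. All balls below are taken in the seminorm $\nA\cdot$.

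\begin{lemma}\label{lem:cover}
If $\A\subset[0,1]^n$ is $(K,\omega)$-tame and $S\subset[n]$, then $[0,1]^S$ is covered by $5^{8|S|}$ balls of radius $C\Delta$.
\end{lemma}
\begin{proof}
Let $S_0=S$ and $w_0\in[0,1]^S$. Given $w_l\in[0,1]^{S_l}$, take $w'$ from \eqref{eq:sparsify} and let $S_{l+1}$ be its support. Write
\[
2w'=z_{l+1}+w_{l+1},\qquad z_{l+1}\in\{0,1,2,3\}^{S_{l+1}},\quad w_{l+1}\in[0,1]^{S_{l+1}}.
\]
Since $|S_l|\le(7/8)^l|S|$, the process ends with the empty set. The vector $w_0$ is then within $\sum_l2^{-l}C\Delta$ of $\sum_{l\ge1}2^{-l}z_l$. Given $S_l$, there are at most $5^{|S_l|}$ pairs $(S_{l+1},z_{l+1})$. So there are at most $5^{8|S|}$ possible centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\eta>0$ be a small constant, fixed below. By \eqref{eq:growth}, if $c_1\le\eta$ is small enough, then $n\le c_1M_{\omega+1/2}(\eps)$ implies $\eps n\le\eta\Delta$. Suppose that every multiset has a weighted $\eps$-coreset of size at most $c_1n$. Coresets are nonempty, so $n\ge1/c_1$, and $t=\lfloor\eta n\rfloor\ge\eta n/2$.

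Multisets realize all rational probability vectors. By compactness and scaling, every nonnegative $y\in\R^n$ with $\|y\|_1\le n$ is within $\eta\Delta$ of a nonnegative $y'$ with $\|y'\|_1\le n$ that is supported in a set $T$ of size $t$. Write $y'=\eta z+\eta w$, where $z$ is a nonnegative integer vector on $T$ with $\|z\|_1\le n/\eta$, and $w\in[0,1]^T$. We count the choices of $T$ and $z$, and cover $w$ by Lemma~\ref{lem:cover}. All these vectors $y$ are then covered by
\[
\binom nt\binom{\lfloor n/\eta\rfloor+t}{t}5^{8t}\le(C/\eta^3)^{\eta n}
\]
balls of radius $C\eta\Delta$. Treating positive and negative parts separately, the set $\{y:\|y\|_1\le n\}$ is covered by $(C/\eta^3)^{2\eta n}$ balls of radius $2C\eta\Delta$.

Fix $\eta$ so that $2C\eta\le c_0$ and $(C/\eta^3)^{2\eta}\le e^{1/2}$. By (G2) and \eqref{eq:small}, each ball has Gaussian measure at most $e^{-n}$. By Markov's inequality, $\Pr[\|g\|_1\le n]\ge1-\sqrt{2/\pi}>1/5$. Hence $1/5<e^{-n/2}$. This contradicts $n\ge1/c_1$ once $c_1\le1/4$.
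\end{proof}

\end{document}
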